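\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\CJ}{\mathcal J}
\newcommand{\SB}{\mathsf B}
\newcommand{\SD}{\mathsf D}
\newcommand{\ST}{\mathsf T}
\newcommand{\bx}{\mathbf x}
\newcommand{\hx}{\hat{\mathbf x}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Density matrix of the electron gas]
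{The diagonal cusp of the one-particle density matrix of the electron gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kimball's relations for the three-dimensional electron gas in the thermodynamic limit, at every density and every temperature, zero included. The one-particle density matrix has a cusp of order five, and the momentum distribution has a $|p|^{-8}$ tail in the mean. Both coefficients are explicit multiples of the pair correlation at contact, which we show to be non-zero at all positive temperatures and for ground states of high density.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R^3/L\mathbb Z^3$ be the torus of volume $V=L^3$, with dual lattice $\T^*=(2\pi/L)\mathbb Z^3$. On the space $\CH_N=\bigwedge^N L^2(\T;\mathbb C^2)$ we study the operator
\begin{equation}\label{eq:H}
H=H_N=-\sum_{j=1}^N\Delta_j+\alpha\sum_{1\le j<k\le N}w(x_j-x_k),\qquad
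w(x)=\frac{4\pi}{V}\sum_{0\ne p\in\T^*}\frac{e^{ipx}}{|p|^2}.
\end{equation}
This is the \textit{electron gas}, or \textit{jellium}: $N$ electrons with spin move in a uniform neutralizing background of density $\rho=N/V$. The value $\alpha=2$ corresponds to Rydberg units. If one scales to a fixed $\rho$ instead, then $\alpha$ is proportional to the usual parameter $r_s$. The operator $H$ is self-adjoint on the Sobolev space $W^{2,2}$, its spectrum is discrete, and its eigenfunctions are continuous \cite{Kato}.

By an \textit{equilibrium state} at inverse temperature $\beta<\infty$ we mean the Gibbs state $\om=Z_N^{-1}e^{-\beta H_N}$. For $\beta=\infty$ we mean any ground state, pure or mixed, averaged over translations. In terms of the field operators $a_\sigma(x)$, $\sigma\in\{\up,\dn\}$, the \textit{one-particle density matrix} $\gamma$, the \textit{momentum distribution} $n$ and the \textit{pair correlation function} $g$ are given by
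\begin{gather*}
\gamma(x-y)=\sum_\sigma\om\big(a^*_\sigma(y)a_\sigma(x)\big)=\frac1V\sum_{p\in\T^*}n(p)e^{ip(x-y)},\\
\rho^2g(x-y)=\sum_{\sigma,\sigma'}\om\big(a^*_\sigma(x)a^*_{\sigma'}(y)a_{\sigma'}(y)a_\sigma(x)\big).
\end{gather*}
J.~C.~Kimball \cite{Kim73,Kim75} predicted that in the infinite gas
\begin{equation}\label{eq:kim}
n(p)\sim \frac{A}{|p|^{8}}\quad(|p|\to\infty),\qquad A=4\pi^2\alpha^2\rho^2g(0),
\end{equation}
and that $g$ has the radial slope $\alpha g(0)/2$ at the origin. Formula \eqref{eq:kim} was found independently by Yasuhara and Kawazoe \cite{YK}, and the exponent had appeared earlier in perturbation theory \cite{DV,GY}. In position space \eqref{eq:kim} corresponds to a term $|x-y|^5$ in $\gamma(x-y)$. These relations are among the few statements about the electron gas that are believed to be exact at all densities and temperatures. They serve as constraints on parametrizations \cite{GZ} and have been tested by Monte Carlo simulation \cite{Hunger}. The existing derivations rest on a two-electron ansatz, on diagrams, or on the operator product expansion \cite{HBZ}.

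The mathematical study of the fifth-order cusp has concerned bound states of atoms and molecules, for which it was predicted by Cioslowski \cite{Cio}. Hearnshaw and Sobolev \cite{HS} estimated all derivatives of the density matrix near the diagonal and deduced that, away from the nucleus, it is of class $C^{4,\theta}$ for every $\theta<1$. Hearnshaw \cite{Hea} showed that the fifth derivatives are locally bounded there. Jecko and No\^us \cite{JN} determined the regularity of the $(N-1)$-particle density matrix near suitable collisions, which pertains to $\gamma$ if $N=2$. The spectral counterpart of \eqref{eq:kim}, the $k^{-8/3}$ law for the eigenvalues of the density matrix, is due to Sobolev \cite{Sob}; Fournais and Sobolev \cite{FS} expressed its coefficient through the pair density at contact. All these papers deal with one eigenfunction at fixed $N$, and they rely on elliptic estimates in $\R^{3N}$ whose constants depend on $N$. For the infinite gas there are rigorous results on the energy, see e.g.\ \cite{LN,GS,GMB}. The momentum distribution has been computed for a trial state in the mean-field regime \cite{BLN}. We know of no proof of Kimball's relations in the thermodynamic limit, for any density or temperature.

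Fix a number $c_0\in(0,1)$. Throughout the paper
\begin{equation}\label{eq:range}
c_0\le\rho\le c_0^{-1},\qquad 0<\alpha\le c_0^{-1},\qquad c_0\le\beta\le\infty,\qquad L\ge L_0,
\end{equation}
where $L_0=L_0(c_0)$ is large. The notation $X\lesssim Y$, or $X=O(Y)$, stands for $|X|\le CY$ with a constant that may depend on $c_0$, but not otherwise on $N,L,\alpha,\beta$ or the state. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $\om$ be an equilibrium state, $\alpha\ge c_0$ and $0<\theta<1/2$. Then $g(0)\lesssim1$, and with $A$ as in \eqref{eq:kim},
\begin{equation}\label{eq:tail}
\frac1V\sum_{p\in\T^*,\ |p|\ge1}|p|^{5+\theta}\,\bigg|n(p)-\frac{A}{|p|^8}\bigg|\lesssim1 .
\end{equation}
Moreover, for $|x|<1/2$,
\begin{align}
\gamma(x)&=-\frac{\pi\alpha^2\rho^2g(0)}{720}\,|x|^5+\gamma_0(x),\qquad \|\gamma_0\|_{C^{5,\theta}(B(0,1/2))}\lesssim1,\label{eq:cusp}\\
g(x)&=g(0)\Big(1+\frac\alpha2|x|\Big)+O\big(|x|^{4/3}\big).\label{eq:gcusp}
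\end{align}
\end{thm}

The second theorem shows that the singularity survives the thermodynamic limit.

\begin{thm}\label{thm:pos}
\textup{(1)} If $\alpha\ge c_0$ and $\beta\le c_0^{-1}$, then $g(0)\ge c$ with some $c=c(c_0)>0$.

\textup{(2)} If $\beta=\infty$, then $g(0)=\frac12+O(\alpha^{1/16}+L^{-1/8})$.
\end{thm}

\begin{cor}\label{cor:lim}
Fix arbitrary $\rho,\alpha>0$ and $\beta\in(0,\infty]$. Every sequence of equilibrium states with $L\to\infty$, $N/V\to\rho$ has a subsequence along which $g(0)$ converges and $\gamma$ converges locally uniformly to $(2\pi)^{-3}\int n_\infty(p)e^{ipx}dp$, where $0\le n_\infty\le2$. For each such limit, with $A$ the limit of the coefficient in \eqref{eq:kim},
\[
\int_{|p|\ge1}|p|^{5+\theta}\,\big|n_\infty(p)-A|p|^{-8}\big|\,dp<\infty\quad\textup{for all}\quad\theta<1/2 .
\]
Furthermore, $A>0$ if $\beta<\infty$, or if $\beta=\infty$ and $\alpha$ is sufficiently small.
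\end{cor}

\begin{rem}
\begin{enumerate}
\item
No weak coupling, spectral gap, clustering or uniqueness is assumed. Thus the results hold regardless of whether the gas is a Fermi liquid or a Wigner crystal.
\item
By Corollary \ref{cor:lim}, $|p|^8n_\infty(p)\to A$ as $|p|\to\infty$ outside a set of density zero, and the number of particles per unit volume with $|p|>K$ equals $A(10\pi^2)^{-1}K^{-5}+O(K^{-5-\theta})$. In particular, the momentum distribution does not have a Maxwellian tail at any finite temperature. We do not prove that the exceptional set can be removed.
\item
Formula \eqref{eq:cusp} goes past the $C^{4,1}$ threshold of \cite{HS,Hea}: it identifies the discontinuous part of the fifth derivatives, and it does so uniformly in $N$. Since our model has no point nuclei, it does not contain the atomic results.
\item
A fully spin-polarized state has $g(0)=0$. To prove $g(0)>0$ for all ground states one would therefore have to rule out saturated ferromagnetism at low density. We do not attempt this.
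\end{enumerate}
\end{rem}

Let us describe the proof. Kimball's picture is that an electron of large momentum $p$ has been produced in a collision with a single partner, which carries the momentum $-p$. The difficulty is to show that the rest of the gas is irrelevant. The potential it creates is a sum of $N$ terms, and the sum of their moduli is of order $L^2$. So the first step is to bound all moments of this potential uniformly in $L$. We do this by comparing $\om$ with states in which one electron has been added or removed. The resulting inequalities are closed with the help of the superharmonicity of the potential.

In the second step we replace elliptic theory in $3N$ variables by the equation for the vector-valued function $x\mapsto a_\sigma(x)\om^{1/2}$ of three variables. Its Fourier transform is expressed through the resolvent of the Liouvillian at the point $-|p|^2$. We show that the source term is, to leading order, the contact amplitude with one fast electron created on it, and that this vector is an approximate eigenvector of the Liouvillian with eigenvalue $|p|^2$. The anticommutation relations allow us to compute its norm without any information on the decay of correlations.

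Some tools have well-known origins. Inequality \eqref{eq:eeb} below is a form of the energy--entropy balance inequality, see \cite[Sect.~5.3]{BR}. Removing an electron is the idea behind the Schr\"odinger inequalities of \cite{HO}. For classical Coulomb gases, volume-independent local bounds were obtained in \cite{AS,Thoma}, in the latter paper also by means of superharmonicity. The proof of Theorem \ref{thm:pos}(1) is in the spirit of Bogoliubov's inequality.

Sect.~\ref{sect:eq} contains the inequalities for adding and removing a particle, and Sect.~\ref{sect:pot} the bounds for the potential. Regularity estimates for the one- and two-particle amplitudes are derived in Sect.~\ref{sect:reg}. Theorems \ref{thm:main} and \ref{thm:pos} are proved in Sect.~\ref{sect:main} and \ref{sect:pos}.

\medskip
\textbf{Notation.}

\textit{Coordinates.} We denote by $|x|$ the distance from $x\in\T$ to $0$, by $B(x,R)$ a ball, by $\bx$ a configuration of $N$ particles, and by $\hx$ one of $N-1$ particles. A function of the configuration, such as
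\[
W(x)=\sum_jw(x-x_j),\qquad Y(x)=\sum_j(1+|x-x_j|)^{-4},\qquad \CN_R(x)=\#\{j:x_j\in B(x,R)\},
\]
acts by multiplication, with $j$ running over the particles present in the vector to which it is applied. We put $t_\pm=\max\{\pm t,0\}$.

\textit{Fourier transform.} We write $\hat v(p)=V^{-1/2}\int e^{-ipx}v(x)dx$ and $a_\sigma(v)=\int\overline{v(x)}a_\sigma(x)dx$, so that $\|a_\sigma(v)\|=\|v\|$. The annihilation operator of the normalized plane wave is $a_{p\sigma}$.

\textit{Cut-offs.} We fix real radial functions $f\in C_0^\infty(B(0,1/4))$ with $\|f\|=1$, and $\zeta\in C_0^\infty(B(0,1))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1/2)$. We set $f_k(x)=e^{ikx}f(x)$.

\textit{Bounds.} The letter $\e$ denotes an arbitrarily small positive number, which may change from line to line. Constants may depend on $\e$ and on auxiliary exponents and radii.

\section{Equilibrium states}\label{sect:eq}

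\subsection{The Liouvillian}
On the cube $[-L/2,L/2]^3$ we have $w(x)=|x|^{-1}+L^{-1}\tilde w(x/L)$ with a fixed smooth $\tilde w$. Also $-\Delta w=4\pi(\delta-V^{-1})$. The mean value inequality gives $w\ge w*f^2*f^2-C/V$, and $w*f^2*f^2$ is bounded and positive definite. Hence
\begin{equation}\label{eq:stab}
\sum_{1\le j<k\le m}w(x_j-x_k)\ge-Cm\quad\textup{for}\quad m\le N+1 .
\end{equation}

Let $\Psi_i$ be orthonormal eigenfunctions of $H_N$ that diagonalize $\om$, with eigenvalues $E_i$ and weights $\varpi_i$. Put $\Om=\om^{1/2}$. For $S:\CH_N\to\CH_m$ we regard $S\Om$ as the vector $(\sqrt{\varpi_i}\,S\Psi_i)_i$ in a direct sum of copies of $\CH_m$, so that $\|S\Om\|^2=\om(S^*S)$. The \textit{Liouvillian} $\CL$ is the self-adjoint operator acting on the $i$th entry as $H_m-E_i$, and $q[\,\cdot\,]$ is its quadratic form. Thus $\CL S\Om=[H,S]\Om$. For fixed $N$ the convergence of series in $i$ causes no trouble, because $\varpi_i$ decays exponentially in $E_i$, whereas $\|\Psi_i\|_{W^{2,2}}$ grows linearly. Since $\om$ is translation invariant, the norm of $S(x)\Om$ does not depend on $x$ if $S(x)$ is the translate of $S(0)$. We use this constantly.

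With $h=-\Delta_x-\Delta_y+\alpha w(x-y)$ we have
\begin{align}
[H,a_\sigma(x)]&=\Delta a_\sigma(x)-\alpha W(x)a_\sigma(x),\label{eq:one}\\
[H,a_\dn(y)a_\up(x)]&=-\big(h+\alpha W(x)+\alpha W(y)\big)a_\dn(y)a_\up(x).\label{eq:two}
\end{align}
For $\beta<\infty$ let $\om^{(m)}=Z_m^{-1}e^{-\beta H_m}$ be the Gibbs state of $m$ particles on the same torus. For bounded $S:\CH_N\to\CH_m$ one checks directly that
\begin{equation}\label{eq:kms}
\|e^{-\beta\CL/2}S\Om\|^2=Z_mZ_N^{-1}\,\om^{(m)}(SS^*).
\end{equation}
Since $s\ge-\beta^{-1}e^{-\beta s}$ for all real $s$, it follows that
\begin{equation}\label{eq:eeb}
q[S\Om]+t\|S\Om\|^2\ge-\beta^{-1}e^{-\beta t}Z_mZ_N^{-1}\,\om^{(m)}(SS^*),\qquad t\in\R .
\end{equation}

We shall also need a bound for creation operators. If $c(z)$ is a vector-valued function supported in $B(x,1)$, then
\begin{equation}\label{eq:create}
\bigg\|\int a_\sigma^*(z)c(z)dz\bigg\|^2\le\int\big\|(1+\CN_1(x))^{1/2}c(z)\big\|^2dz .
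\end{equation}
Indeed, the value of the vector on the left at a given configuration is a sum with one term for each particle in $B(x,1)$, and \eqref{eq:create} is the Schwarz inequality for this sum.

\subsection{Adding and removing a particle}

\begin{lem}\label{lem:add}
Let $v\in C^\infty(\T)$, $\|v\|=1$, and $a=a_\sigma(v)$. Let $F=\chi(\sum_ju(x_j))$, where $\chi\in C^1(\R)$ is real, and $u$ is a real Lipschitz function that is constant near the support of $v$. Then
\[
q[a^*F\Om]\le q[aF\Om]+\om\bigg(F^2\Big(\|\nabla v\|^2+\alpha\int|v(y)|^2W(y)dy\Big)+|\nabla F|^2\bigg).
\]
\end{lem}

\begin{proof}
Put $\mathsf k=-[H,a]$, so that $\mathsf k^*=[H,a^*]=a_\sigma^*(-\Delta v)+\alpha\int v(y)a_\sigma^*(y)W(y)dy$. Adding or removing a particle in the support of $v$ shifts $\sum u(x_j)$ by a constant. Therefore $a^*F=F_{(+)}a^*$ and $aF=F_{(-)}a$ with functions $F_{(\pm)}$ of the same type as $F$. Moreover, $|\nabla F_{(+)}|a^*=a^*|\nabla F|$, and $F$ commutes with $a\mathsf k^*$ and $\mathsf k^*a$. The localization formula $q[G\Xi]=\re(\CL\Xi,G^2\Xi)+\||\nabla G|\Xi\|^2$, applied with $G=F_{(\pm)}$, gives
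\[
q[a^*F\Om]\le\re\om(F^2a\mathsf k^*)+\om(|\nabla F|^2),\qquad
q[aF\Om]\ge-\re\om(F^2a^*\mathsf k)=-\re\om(F^2\mathsf k^*a).
\]
It remains to subtract and to note that
\[
a\mathsf k^*+\mathsf k^*a=\|\nabla v\|^2+\alpha\int|v|^2W\,dy-\alpha\iint v(y)\overline{v(z)}w(y-z)a_\sigma^*(y)a_\sigma(z)\,dydz .
\]
The double integral is a non-negative operator, since $w$ is positive definite.
\end{proof}

\begin{lem}\label{lem:mu}
Let $\beta<\infty$ and $\mu_m=\beta^{-1}\log(Z_{m-1}/Z_m)$. There is a constant $\mu=\mu(c_0)\ge1$ such that $|\mu_m|\le\mu$ for $m=N-1,N,N+1$.
\end{lem}

\begin{proof}
Let $1\le m\le N+1$. In this proof $\Om$ and $q$ refer to $\om^{(m)}$, and $n_{p\sigma}=\|a_{p\sigma}\Om\|^2$. By \eqref{eq:eeb} with $t=\mu_m+|p|^2$,
\[
\ell_{p\sigma}:=q[a_{p\sigma}\Om]+(\mu_m+|p|^2)n_{p\sigma}+\beta^{-1}e^{-\beta|p|^2}\ge0 .
\]
By \eqref{eq:one}, the sum of $q[a_{p\sigma}\Om]+|p|^2n_{p\sigma}$ over all modes equals $-2$ times the interaction energy. So \eqref{eq:stab} implies $0\le\sum\ell_{p\sigma}\le m\mu_m+CV$, which gives the lower bound.

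Now let $m\le N$. Use \eqref{eq:eeb} with $t=-\mu_{m+1}$, and then Lemma \ref{lem:add} with $F=1$. As $\int W=0$, we obtain
\[
\mu_{m+1}(1-n_{p\sigma})\le\beta^{-1}+q[a^*_{p\sigma}\Om]\le\beta^{-1}+|p|^2+\ell_{p\sigma}-\mu_mn_{p\sigma}.
\]
Sum over the $3N$ modes of lowest momentum. The factors $1-n_{p\sigma}$ add up to at least $2N$, and the right-hand sides to at most $CV+N(\mu_m)_+$. Hence $(\mu_{m+1})_+\le C+(\mu_m)_+/2$. Since $\mu_1\le0$, the upper bound follows by induction.
\end{proof}

By \eqref{eq:kms}, \eqref{eq:eeb} and Lemma \ref{lem:mu}, for $m=N\pm1$ and $\tau\ge0$ we have
\begin{align}
q[S\Om]+(\mu+\tau)\|S\Om\|^2&\ge-c_0^{-1}e^{-c_0\tau}\om^{(m)}(SS^*),\label{eq:low}\\
\|\1(\CL<-\mu-\tau)S\Om\|^2&\le e^{-c_0\tau}\om^{(m)}(SS^*).\label{eq:proj}
\end{align}
Letting $\beta\to\infty$ in Lemma \ref{lem:mu}, we see that $\inf\operatorname{spec}H_{N\pm1}\ge\inf\operatorname{spec}H_N-\mu$. Hence for $\beta=\infty$ both inequalities hold with zero on the right.

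\begin{lem}\label{lem:rem}
Let $G(y,\hx)$ be a real Lipschitz function, symmetric in $\hx$, such that $|G|\lesssim1$ and $G=0$ for $|y|\ge1$. Put $S_{k\sigma}=\int e^{-iky}G(y,\cdot)a_\sigma(y)dy$. Let $G_j(\bx)$ be the value of $G$ at $y=x_j$, with $\hx$ the remaining particles, and let $W_j=\sum_{l\ne j}w(x_j-x_l)$. Then for all $\tau\ge0$,
\begin{equation}\label{eq:rem}
0\le\frac1V\sum_{k\in\T^*,\,\sigma}\big(q[S_{k\sigma}\Om]\big)_+\le\om\Big(\sum_j(\mu+\tau-\alpha W_j)G_j^2+\sum_j|\nabla G_j|^2\Big)+Ce^{-c_0\tau}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:create}, $\om^{(N-1)}(S_{k\sigma}S_{k\sigma}^*)\lesssim\om^{(N-1)}(1+\CN_1(0))\lesssim1$. Hence, by \eqref{eq:low} with $\tau+|k|^2$ in place of $\tau$,
\[
\big(q[S_{k\sigma}\Om]\big)_+\le q[S_{k\sigma}\Om]+(\mu+\tau+|k|^2)\|S_{k\sigma}\Om\|^2+Ce^{-c_0(\tau+|k|^2)} .
\]
Now sum over $k$ and $\sigma$. Parseval's identity and the localization formula give
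\begin{align*}
\frac1V\sum_{k,\sigma}\big(q[S_{k\sigma}\Om]+|k|^2\|S_{k\sigma}\Om\|^2\big)
&=N\sum_i\varpi_i\big((H-\alpha W_1-E_i)G_1\Psi_i,G_1\Psi_i\big)\\
&=N\om\big(|\nabla G_1|^2-\alpha W_1G_1^2\big),
\end{align*}
where the scalar product is understood in the sense of forms. Similarly, $V^{-1}\sum\|S_{k\sigma}\Om\|^2=N\om(G_1^2)$.
\end{proof}

\section{Bounds for the potential}\label{sect:pot}

Let $u=\min\{w,1\}$. Then $u=1$ on $B(0,1/2)$, $u=w$ outside $B(0,2)$, $|u|\lesssim1$ and $|\nabla u(x)|^2\lesssim(1+|x|)^{-4}$. Since the minimum of two supersolutions is a supersolution, $-\Delta u=4\pi(\nu-V^{-1})$ with a probability measure $\nu$ supported in $B(0,2)$. Define
\[
U(x)=\sum_ju(x-x_j),\qquad \Lambda(x)=1+Y(x)+\|U\|_{W^{1,\infty}(B(x,4))}.
\]
For a configuration of $N$ particles,
\begin{equation}\label{eq:poisson}
-\Delta U=4\pi\Big(\sum_j\nu(\,\cdot-x_j)-\rho\Big).
\end{equation}
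The aim of this section is the following estimate, which is uniform also as $\alpha\to0$.

\begin{thm}\label{thm:mom}
For every $s\ge1$ we have $\om\big((\alpha\Lambda(0))^s\big)\lesssim1$.
\end{thm}

\subsection{Consequences of the Poisson equation}
Put
\[
D_R(x)=\sup_{B(x,R)}U_-,\qquad \Theta(x)=1+U_+(x)+D_{12}(x).
\]

\begin{lem}
For every configuration of $N$ particles and every $R\ge1$,
\begin{gather}
D_R(x)\lesssim1+\int_{B(x,R+1)}U_-,\label{eq:d1}\\
\CN_4(x)+\|U\|_{W^{1,\infty}(B(x,4))}\lesssim1+\int_{B(x,12)}|U|\lesssim\Theta(x),\label{eq:d2}\\
\int_\T U_+^s\lesssim\sum_j\Theta(x_j)^s,\qquad s\ge1,\label{eq:d3}\\
\int_\T D_R^sY\lesssim\int_\T D_R^s,\qquad \int_\T D_R^sY^2\lesssim\int_\T(1+D_R)^{s+2},\qquad s>0.\label{eq:d4}
\end{gather}
\end{lem}

\begin{proof}
Since $\Delta U\le4\pi\rho$, the mean of $U$ over a ball of fixed radius exceeds its value at the centre by at most a constant. This gives \eqref{eq:d1} and, as $|U|=U+2U_-$, the second inequality in \eqref{eq:d2}.

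Testing \eqref{eq:poisson} with a cut-off that equals $1$ on $B(x,11)$, we get $\CN_9(x)\lesssim1+\int_{B(x,12)}|U|$. The particles in $B(x,9)$ contribute $O(\CN_9(x))$ to $U$ and $\nabla U$. The contribution of the other particles has a constant Laplacian of size $O(1)$ in $B(x,7)$, so interior estimates complete the proof of \eqref{eq:d2}.

Multiplying \eqref{eq:poisson} by $U_+^s$ and integrating, we find $\rho\int U_+^s\le\sum_j\sup_{B(x_j,2)}U_+^s$. By \eqref{eq:d2} this implies \eqref{eq:d3}.

To prove \eqref{eq:d4}, let $\phi$ and $\kappa$ be the periodizations of $|x|^{-1}(1+|x|)^{-3}$ and $3\pi^{-1}|x|^{-1}(1+|x|)^{-5}$. Then $\kappa$ is a probability density, $\int\phi=2\pi$ and $-\Delta\phi=4\pi(\delta-\kappa)$. By \eqref{eq:poisson},
\[
U-\kappa*U=\sum_j(\phi*\nu)(\,\cdot-x_j)-2\pi\rho\ge cY-C .
\]
Let $v(x)=\sup_{|z|<R}(-U(x+z))$, so that $D_R=v_+$. Since $Y(x+z)\gtrsim Y(x)$ for $|z|<R$, it follows that $\kappa*v\ge v+cY-C$ with a new $c>0$. By Jensen's inequality, for $t\ge1$,
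\[
\int(v+cY-C)_+^t\le\int(\kappa*v)_+^t\le\int v_+^t .
\]
Take $t=s+1$. By convexity the first integrand is at least $v_+^t+tv_+^s(cY-C)$, which gives the first bound in \eqref{eq:d4}. Taking $t=s+2$, we get $\int_{v>0}Y^{s+2}\lesssim\int(1+v_+)^{s+2}$, and the second bound follows by H\"older's inequality.
\end{proof}

Let $\|\cdot\|_s$ be the $L^s$-norm for the distribution of $\bx$ in the state $\om$. Note that $Y(0)\lesssim\int(1+|z|)^{-4}\CN_4(z)dz$. Hence \eqref{eq:d1}, \eqref{eq:d2}, Minkowski's inequality and translation invariance yield
\begin{equation}\label{eq:mink}
\|D_R(0)\|_s\lesssim1+\|U_-(0)\|_s,\qquad \|\Lambda(0)\|_s\lesssim1+\|U(0)\|_s .
\end{equation}
These norms are finite for each $N$.

\subsection{Proof of Theorem \ref{thm:mom}}
We may assume $s\ge5$. Fix $\chi\in C^1(\R)$ such that $0\le\chi\le1$, $\chi(t)=0$ for $t\le1$ and $\chi(t)=1$ for $t\ge2$. Below $\lambda\ge\lambda_0$, where $\lambda_0=\lambda_0(c_0)$ is large.

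\textit{Step 1: the negative part.} We abbreviate $\SD=\alpha D_1(0)$, $Y=Y(0)$ and $I=\1(\SD>\lambda)$. Let $F=\chi(-\alpha U(0)/\lambda)$. Then $F\le I$ and $|\nabla F|^2\lesssim\alpha^2\lambda^{-2}YI$. By Newton's theorem, $w*f^2=u+O(V^{-1})$ outside $B(0,2)$, and therefore $\int f^2W\le U(0)+CY+C$. Where $F\ne0$ we have $\alpha U(0)\le-\lambda$. Apply Lemma \ref{lem:add} with $v=f_k$, and bound its left-hand side from below by \eqref{eq:low} with $\tau=\lambda/4$. For $|k|^2\le\lambda/4$ this gives
\begin{equation}\label{eq:well}
\frac\lambda4\,\om(F^2)\le q[a_\up(f_k)F\Om]+C\om(I\alpha Y)+Ce^{-c_0\lambda/4}.
\end{equation}
The operator $a_\up(f_k)F$ has the form $S_{k\up}$ of Lemma \ref{lem:rem}, with $G_j=f(x_j)F$. For $x_j$ in the support of $f$ we have $W_j\ge U(x_j)-1\ge-D_1(0)-1$. So the right-hand side of \eqref{eq:rem} with $\tau=\lambda$ is bounded by a constant times
\[
\om\big(I(\SD Y+\lambda^{-2}\alpha^2Y^2)\big)+e^{-c_0\lambda}.
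\]
The number of $k\in\T^*$ with $|k|^2\le\lambda/4$ is comparable to $V\lambda^{3/2}$. Summing \eqref{eq:well} over these $k$, we get
\[
\lambda^{5/2}\om\big(\1(\alpha U_-(0)>2\lambda)\big)\lesssim\om\big(I(\lambda^{3/2}\alpha Y+\SD Y+\lambda^{-2}\alpha^2Y^2)\big)+\lambda^{3/2}e^{-c_0\lambda/4}.
\]
Multiply by $\lambda^{s-7/2}$ and integrate over $\lambda\ge\lambda_0$. By \eqref{eq:mink}, \eqref{eq:d4} and translation invariance,
\[
\om(\SD^s)\lesssim1+\om\big(\SD^{s-1}\alpha Y+\SD^{s-3/2}Y+\SD^{s-9/2}\alpha^2Y^2\big)\lesssim1+\om(\SD^{s-1}).
\]
By H\"older's inequality $\om(\SD^s)\lesssim1$. Using \eqref{eq:mink} and \eqref{eq:d4} again, we conclude that for each $R$,
\begin{equation}\label{eq:neg}
\om\big((1+Y(0))(\alpha D_R(0))^s\big)\lesssim1 .
\end{equation}

\textit{Step 2: the positive part.} For a translation covariant function $\varphi(x)\ge0$ of the configuration put $\langle\varphi\rangle=V^{-1}\om(\sum_j\varphi(x_j))$. Then $\om(\sum_jv(x_j)\varphi(x_j))=\langle\varphi\rangle\int v$ for any fixed function $v$. In particular,
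\begin{equation}\label{eq:palm}
\langle\varphi\rangle\lesssim\om\Big(Y(0)\sup_{B(0,1)}\varphi\Big).
\end{equation}
Let $J_s=\langle(\alpha\Theta)^s\rangle$. By \eqref{eq:neg} and \eqref{eq:palm}, and by \eqref{eq:mink}, \eqref{eq:neg} and \eqref{eq:d3}, respectively,
\begin{equation}\label{eq:Js}
J_s\lesssim1+\langle(\alpha U_+)^s\rangle,\qquad\om\big((\alpha\Lambda(0))^s\big)\lesssim1+J_s .
\end{equation}
Use Lemma \ref{lem:rem} with $G_j=f(x_j)\chi(\alpha U(x_j)/\lambda)$ and $\tau=\lambda/2$. Where $G_j\ne0$ we have $\alpha W_j\ge\lambda-\alpha$. By \eqref{eq:d2}, the square of the gradient of $U(x_j)$ with respect to $\bx$ is $O(\Theta(x_j)^2+Y(x_j))$. The term with $|\nabla f|^2$ is absorbed since $\lambda\ge\lambda_0$. Thus the non-negativity of the right-hand side of \eqref{eq:rem} implies
\[
\lambda\langle\1(\alpha U>2\lambda)\rangle\lesssim\lambda^{-2}\alpha^2\langle\1(\alpha U>\lambda)(\Theta^2+Y)\rangle+e^{-c_0\lambda/2}.
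\]
Multiply by $\lambda^{s-2}$ and integrate. By \eqref{eq:Js} and \eqref{eq:palm},
\[
J_s\lesssim1+J_{s-1}+\alpha^2\langle(\alpha U_+)^{s-3}Y\rangle\lesssim1+J_{s-1}+\om\big((\alpha\Lambda(0))^{s-1}\big)\lesssim1+J_s^{(s-1)/s}.
\]
Hence $J_s\lesssim1$, and the theorem follows from \eqref{eq:Js}.\qed

\section{Regularity estimates}\label{sect:reg}

\subsection{One- and two-particle amplitudes}
Put
\[
\CE=\frac1V\sum_p(1+|p|^4)n(p),\qquad \vartheta(M)^2=\frac1V\sum_{|p|\ge M/2}n(p)\lesssim M^{-4}\CE .
\]
Clearly $\rho\le\CE<\infty$. For $M\ge1$ define
\[
a^M_\sigma(x)=V^{-1/2}\sum_p\zeta(p/M)e^{ipx}a_{p\sigma}=\int\eta_M(x-y)a_\sigma(y)dy .
\]
Here $|\eta_M(x)|\lesssim M^3(1+M|x|)^{-4}$ and $\|\partial^ma^M_\sigma(x)\|\lesssim M^{|m|+3/2}$. For arbitrary spins let
\[
\Phi(x,y)=a_{\sigma'}(y)a_\sigma(x)\Om,\qquad\Phi_M(x,y)=a^M_{\sigma'}(y)a^M_\sigma(x)\Om .
\]

\begin{lem}\label{lem:pair}
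Uniformly in $x,y$, and for every derivative $\partial^m$ with respect to $(x,y)$,
\begin{gather}
\|\partial^m(\Phi_{2M}-\Phi_M)\|\lesssim M^{|m|+3/2}\vartheta(M),\label{eq:lp}\\
\|\Phi\|\lesssim\CE^{1/2},\qquad\|\Phi-\Phi_M\|\lesssim M^{-1/2}\CE^{1/2},\qquad\om(\CN_3(0)^2)\lesssim\CE.\label{eq:pair}
\end{gather}
\end{lem}

\begin{proof}
By anticommutation,
\[
\Phi_{2M}-\Phi_M=a^{2M}_{\sigma'}(y)\,(a^{2M}_\sigma-a^M_\sigma)(x)\Om-a^M_\sigma(x)\,(a^{2M}_{\sigma'}-a^M_{\sigma'})(y)\Om .
\]
In each term we bound the left factor by its operator norm. The remaining vector has norm at most $\vartheta(M)$ by Parseval's identity, and each derivative costs a factor $O(M)$. This proves \eqref{eq:lp}. Since the eigenfunctions are continuous, $\Phi_M\to\Phi$ entry by entry, and dyadic summation gives the first two bounds in \eqref{eq:pair}. The last one follows because $\om(\CN_3^2-\CN_3)$ is the integral of $\sum_{\sigma,\sigma'}\|\Phi\|^2$ over $B(0,3)^2$.
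\end{proof}

Let $\psi(x)=a_\sigma(x)\Om$, so that $\hat\psi(p)=a_{p\sigma}\Om$. By \eqref{eq:one},
\begin{equation}\label{eq:main}
(\CL+|p|^2)\hat\psi(p)=-\alpha\widehat{W\psi}(p).
\end{equation}
Put $\Pi_p=\1(\CL\ge-|p|^2/2)$. For $|p|^2\ge4\mu$, the spectral theorem and \eqref{eq:proj} give
\begin{equation}\label{eq:pi}
\|\Pi_p(\CL+|p|^2)^{-1}\|\le2|p|^{-2},\qquad\|(1-\Pi_p)\hat\psi(p)\|\le e^{-c_0|p|^2/8}.
\end{equation}
We write $\psi_{\hx}(x)$ for the value of $\psi(x)$ at the configuration $\hx$ of the other particles. The spins of these particles and the index $i$ are included in $\hx$, and $\int d\hx$ includes summation over them.

Split $w=w_0+w_1$ with $w_0(x)=\zeta(x)|x|^{-1}$, and split $W=W^{(0)}+W^{(1)}$ accordingly. The function $w_1-u$ is Lipschitz and vanishes outside $B(0,2)$. Therefore
\begin{equation}\label{eq:W}
\|W^{(1)}\|_{W^{1,\infty}(B(y,1))}+\|W\|_{L^2(B(y,1))}\lesssim\Lambda(y).
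\end{equation}

\begin{lem}\label{lem:h2}
We have $\CE\lesssim1$ and $\|\alpha W(0)\psi(0)\|\lesssim1$. Furthermore, for all $s\ge1$,
\[
\CJ_s:=\frac1V\iint\big(\alpha\Lambda(y)\big)^s\|\psi_{\hx}\|^2_{L^\infty(B(y,3))}\,dy\,d\hx\lesssim1,
\]
where $\Lambda$ is evaluated on $\hx$.
\end{lem}

\begin{proof}
On a ball of radius $3$ we have $\|v\|_{L^\infty}^2\lesssim\|v\|_{W^{2,2}}^{3/2}\|v\|_{L^2}^{1/2}$. Adding one particle changes $\Lambda$ by $O(1)$. Hence, by H\"older's inequality, \eqref{eq:pair} and Theorem \ref{thm:mom},
\[
\CJ_s\lesssim\CE^{3/4}\,\om\big(\CN_3(0)(\alpha\Lambda(0))^{4s}\big)^{1/4}\lesssim\CE^{3/4}\,\om(\CN_3(0)^2)^{1/8}\lesssim\CE^{7/8}.
\]
By \eqref{eq:W}, $\|\alpha W(0)\psi(0)\|^2=V^{-1}\int\|\alpha W\psi\|^2dx\lesssim\CJ_2$. Now \eqref{eq:main} and \eqref{eq:pi}, used for both spins, give $\CE\lesssim1+\CE^{7/8}$. So $\CE\lesssim1$.
\end{proof}

\subsection{The contact amplitude}
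Define
\[
b(z)=a_\dn(z)a_\up(z)\Om,\qquad\SB_M(z)=a^M_\dn(z)a^M_\up(z),\qquad b_M(z)=\SB_M(z)\Om .
\]
Since $\Phi(z,z)=0$ for equal spins,
\[
P:=\|b(z)\|^2=\rho^2g(0)/2,
\]
and $P\lesssim1$ by Lemmas \ref{lem:pair} and \ref{lem:h2}. We write $\|\Xi\|_Y=\|(1+Y(0))^{1/2}\Xi\|$.

\begin{lem}\label{lem:b}
Let $\alpha\ge c_0$, $M\ge1$ and $|x|\le1$. Then, at $z=0$,
\begin{gather}
\|b\|_Y\lesssim1,\qquad\|b-b_M\|_Y\lesssim M^{-1/2+\e},\label{eq:b1}\\
M\|\nabla b_M\|+\|\Delta b_M\|+\|\CL b_M\|+\|W(x)b_M\|_Y\lesssim M^{3/2+\e}.\label{eq:b2}
\end{gather}
\end{lem}

\begin{proof}
The bounds for $\nabla b_M$ and $\Delta b_M$ follow from \eqref{eq:lp} by summation. Next, the anticommutation relations and \eqref{eq:one} give, with all $a^M$ taken at $0$,
\[
\CL b_M=a^M_\dn\CL a^M_\up\Om-a^M_\up\CL a^M_\dn\Om+\alpha\iint\eta_M(y)\eta_M(y')w(y-y')\,a_\dn(y)a_\up(y')\Om\,dydy'.
\]
By \eqref{eq:main} and Lemma \ref{lem:h2}, $\|\CL a^M_\sigma\Om\|\lesssim1$, so the first two terms are $O(M^{3/2})$. The third is $O(M)$ by \eqref{eq:pair}.

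For the weighted bounds put $Q=1+Y(0)^2+U(x)^2$. Both $Y(0)$ and $U(x)$ have the form $\Sigma=\sum_j\varphi(x_j)$ with $|\varphi|\lesssim1$, and $\Sigma\,a_\sigma(v)=a_\sigma(v)\Sigma-a_\sigma(\varphi v)$. Consequently, for every integer $m\ge1$,
\[
\|Q^ma_\sigma(v)\Xi\|\lesssim\|v\|\,\|Q^m\Xi\| .
\]
By Theorem \ref{thm:mom}, $\|Q^m\Om\|\lesssim1$. For $|y|\le2$ we also have $\|Q^ma_\sigma(y)\Om\|^2\lesssim\langle\Lambda^{4m}\rangle\lesssim1$. Here we used \eqref{eq:palm} and the fact that $\sup_{B(0,1)}\Lambda$ is dominated by a sum of finitely many translates of $\Lambda(0)$. Thus
\[
\|Q^mb_M\|+\|Q^ma_\sigma(y)b_M\|\lesssim M^3 .
\]
Without weights, Lemma \ref{lem:pair} gives $\|b_{2M}-b_M\|\lesssim M^{-1/2}$ and
\[
\|a_\sigma(y)b_M\|\lesssim M^{3/2}\|a^M_\up(0)a_\sigma(y)\Om\|\lesssim M^{3/2}.
\]
The inequality $\|Q\Xi\|\le\|\Xi\|^{1-1/m}\|Q^m\Xi\|^{1/m}$ with large $m$ now yields
\[
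\|Q(b_{2M}-b_M)\|\lesssim M^{-1/2+\e},\qquad\|Qa_\sigma(y)b_M\|\lesssim M^{3/2+\e}.
\]
Summing the first bound we get \eqref{eq:b1}, as well as $\|Qb_M\|\lesssim1$. Finally, $|W^{(1)}(x)|\lesssim Q^{1/2}$ and $W^{(0)}(x)^2\lesssim Y(0)\sum_jw_0(x-x_j)^2$, so that
\[
\|W(x)b_M\|_Y^2\lesssim\|Qb_M\|^2+\sum_\sigma\int w_0(x-y)^2\|Qa_\sigma(y)b_M\|^2dy\lesssim M^{3+\e}.\qedhere
\]
\end{proof}

\section{The momentum distribution: proof of Theorem \ref{thm:main}}\label{sect:main}

In this section $\alpha\ge c_0$ and $\psi(x)=a_\up(x)\Om$; the other spin is treated in the same way. Let $K\ge4\sqrt\mu$ and $M=K/4$. We call the set $\{p\in\T^*:K\le|p|<2K\}$ the \textit{shell}, and for a vector-valued function $\Xi(p)$ we put
\[
[\Xi]^2=\frac1V\sum_{K\le|p|<2K}\|\Xi(p)\|^2 .
\]

\subsection{Creating the fast partner}
For a translation covariant vector-valued function $c(z)$ define
\[
(\CC c)(p)=V^{-1/2}\int e^{-ipz}a^*_\dn(z)c(z)dz .
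\]
We need two bounds for this transform. The first is
\begin{equation}\label{eq:C1}
[\CC c]\lesssim K^{3/2}\|c(0)\|_Y .
\end{equation}
To prove it, let $\varphi(x)=K^3f(Kx)^2$. Then $\int\varphi(x)\cos(px)dx\ge1/2$ for $|p|\le2K$. By Parseval's identity, $[\CC c]\le2\|\int\varphi(z)a^*_\dn(z)c(z)dz\|$, and \eqref{eq:create} gives \eqref{eq:C1}.

For the second bound, suppose that $\hat c$ is supported in the ball of radius $K/2$, as is the case for $b_M$. If $p$ is in the shell, then $a^*_\dn(z)$ may be replaced in $(\CC c)(p)$ by $d^*(z)$, where
\[
d(z)=V^{-1/2}\sum_{K/2\le|k|\le3K}e^{ikz}a_{k\dn},\qquad\|d(z)\|\lesssim K^{3/2}.
\]
By Parseval's identity, such functions satisfy
\begin{equation}\label{eq:C2}
[\CC c]\le\|d^*(0)c(0)\|\lesssim K^{3/2}\|c(0)\| .
\end{equation}
Put $T=\CC b_M$. The next lemma identifies the right-hand side of \eqref{eq:main}.

\begin{lem}\label{lem:src}
$\big[\widehat{W\psi}-4\pi|p|^{-2}T\big]\lesssim K^{-1+\e}$.
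\end{lem}

\begin{proof}
For fixed $\hx$ write $W(x)\psi_{\hx}(x)=\sum_jw_0(x-x_j)\psi_{\hx}(x_j)+r_{\hx}(x)$, where
\[
r_{\hx}(x)=W^{(1)}(x)\psi_{\hx}(x)+\sum_jw_0(x-x_j)\big(\psi_{\hx}(x)-\psi_{\hx}(x_j)\big).
\]
The Fourier transform of the first sum equals
\[
\Big(\int e^{-ipx}w_0(x)dx\Big)\,V^{-1/2}\sum_je^{-ipx_j}\psi_{\hx}(x_j)=\big(4\pi|p|^{-2}+O(|p|^{-4})\big)(\CC b)(p),
\]
since only the particles with spin $\dn$ contribute. By \eqref{eq:C1} and \eqref{eq:b1}, this differs from $4\pi|p|^{-2}T$ by $O(K^{-1+\e})$ in the norm $[\,\cdot\,]$.

It remains to estimate $\hat r$. Hardy's inequality, applied first along rays and then in three dimensions, gives on the unit ball
\[
\big\||x|^{-2}(v-v(0))\big\|_{L^2}\lesssim\big\||x|^{-1}\nabla v\big\|_{L^2}\lesssim\|v\|_{W^{2,2}} .
\]
Together with \eqref{eq:W} this shows that
\begin{align*}
\|r_{\hx}\|_{W^{1,2}(B(y,1))}&\lesssim\Lambda(y)\|\psi_{\hx}\|_{W^{2,2}(B(y,3))},\\
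\|r_{\hx}\|_{L^2(B(y,1))}&\lesssim\Lambda(y)\|\psi_{\hx}\|_{L^\infty(B(y,3))}.
\end{align*}
Write $r_{\hx}=\int f(\,\cdot-y)^2r_{\hx}\,dy$. We use the first bound for those $y$ where $\Lambda(y)\le K^\e$. For the other $y$ we use the second bound and the inequality $1\le K^{-2}\Lambda(y)^{2/\e}$. This gives
\[
\sum_{|p|\ge K}|\hat r_{\hx}(p)|^2\lesssim K^{-2+2\e}\|\psi_{\hx}\|^2_{W^{2,2}(\T)}+K^{-2}\int\Lambda(y)^{2+2/\e}\|\psi_{\hx}\|^2_{L^\infty(B(y,3))}dy .
\]
Integrating in $\hx$ and using Lemma \ref{lem:h2}, we get $[\hat r]\lesssim K^{-1+\e}$.
\end{proof}

\begin{lem}\label{lem:T}
We have
\[
\big[(\CL-|p|^2)T\big]\lesssim K^{3+\e},\qquad\frac1V\sum_{K\le|p|<2K}\big|\|T(p)\|^2-P\big|\lesssim K^{5/2}.
\]
\end{lem}

\begin{proof}
By the adjoint of \eqref{eq:one} and integration by parts,
\[
(\CL-|p|^2)T=2ip\cdot\CC(\nabla b_M)-\CC(\Delta b_M)+\CC(\CL b_M)+\alpha\,\CC(Wb_M).
\]
Apply \eqref{eq:C2} to the first three terms and \eqref{eq:C1} to the last one. Then \eqref{eq:b2} gives the first claim.

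For $p$ in the shell, $T(p)=\ST_p\Om$ with $\ST_p=V^{-1/2}\int e^{-ipz}d^*(z)\SB(z)dz$ and $\SB=\SB_M$. Hence
\[
\|T(p)\|^2=\om(\ST_p^*\ST_p+\ST_p\ST_p^*)-\|\ST_p^*\Om\|^2 .
\]
Lemma \ref{lem:h2} gives $\|d(0)\Om\|^2\lesssim K^{-4}$. By Parseval's identity,
\[
[\ST_p^*\Om]^2\le\|\SB^*(0)d(0)\Om\|^2\lesssim K^6K^{-4}=K^2 .
\]
The operators $d$ and $\SB$ involve disjoint sets of modes, so $d$ commutes with $\SB$ and $\SB^*$. Therefore $\ST_p^*\ST_p+\ST_p\ST_p^*$ equals
\[
\frac1V\iint e^{ip(z'-z)}\Big(\{d(z'),d^*(z)\}\SB^*(z')\SB(z)+d^*(z)\,[\SB(z),\SB^*(z')]\,d(z')\Big)dzdz'.
\]
The anticommutator is the kernel of the projection onto the frequencies $K/2\le|k|\le3K$, which leaves the function $e^{-ipz}\SB(z)$ unchanged. So the expectation of the first term is $\|b_M\|^2=P+O(K^{-1/2})$, see \eqref{eq:pair}. In the second term
\[
\|[\SB(z),\SB^*(z')]\|\lesssim M^3|(\eta_M*\eta_M)(z-z')|,
\]
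and hence its expectation is $O(M^3\|d(0)\Om\|^2)=O(K^{-1})$. As the shell has $O(VK^3)$ points, the second claim follows.
\end{proof}

\subsection{Proof of \eqref{eq:tail}, \eqref{eq:cusp} and Corollary \ref{cor:lim}}
Put $\Xi(p)=\hat\psi(p)+2\pi\alpha|p|^{-4}T(p)$. By \eqref{eq:main},
\[
(\CL+|p|^2)\Xi=-\alpha\big(\widehat{W\psi}-4\pi|p|^{-2}T\big)+2\pi\alpha|p|^{-4}(\CL-|p|^2)T .
\]
Lemmas \ref{lem:src} and \ref{lem:T}, together with \eqref{eq:pi}, give $[\Pi_p\Xi]\lesssim K^{-3+\e}$. The same bound holds for $(1-\Pi_p)\Xi$, by \eqref{eq:pi} and the inequality $\|(1-\Pi_p)T\|\le|p|^{-2}\|(\CL-|p|^2)T\|$. Thus $[\Xi]\lesssim K^{-3+\e}$, whereas $[|p|^{-4}T]\lesssim K^{-5/2}$. Since $4\pi^2\alpha^2P=A/2$, Lemma \ref{lem:T} yields
\[
\frac1V\sum_{K\le|p|<2K}\Big|\|\hat\psi(p)\|^2-\frac{A}{2|p|^8}\Big|\lesssim K^{-5/2}[\Xi]+[\Xi]^2+K^{-8}K^{5/2}\lesssim K^{-11/2+\e}.
\]
Add the two spins and sum over dyadic shells. The momenta $|p|<4\sqrt\mu$ contribute $O(1)$, since $n\le2$ and $A\lesssim1$. This proves \eqref{eq:tail}.

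As $\Delta^4|x|^5=-2880\pi\delta$, for $|p|\ge1$ we have
\[
\int e^{-ipx}\zeta(x)|x|^5dx=-2880\pi|p|^{-8}+O(|p|^{-10}).
\]
By \eqref{eq:tail}, the function $\gamma+A(2880\pi)^{-1}\zeta|x|^5$ is therefore a Fourier series $\sum c_pe^{ipx}$ with $\sum(1+|p|)^{5+\theta}|c_p|\lesssim1$. This implies \eqref{eq:cusp}.

For the corollary, extend $n$ to a step function on $\R^3$. Pass to a subsequence along which $g(0)$ converges and $n$ converges weak-$*$ in $L^\infty$. The bound $\CE\lesssim1$ makes the tails uniformly small, so $\gamma$ converges locally uniformly. For any such limit, \eqref{eq:tail} is inherited by weak lower semicontinuity of the $L^1$-norm on bounded sets. The positivity of $A$ follows from Theorem \ref{thm:pos}.\qed

\subsection{Proof of \eqref{eq:gcusp}}
Now $M\ge1$ is a free parameter. By \eqref{eq:tail}, $\vartheta(M)\lesssim M^{-5/2}$. Hence \eqref{eq:lp}, used with $|m|=0$ and $|m|=1$, shows that $\|b-b_M\|\lesssim M^{-1}$ and that $\Phi$ is uniformly H\"older continuous with exponent $1-\e$. In particular, equal spins contribute $O(|x|^{2-\e})$ to $g(x)$. Thus, with $\Gamma(x)=a_\dn(x/2)a_\up(-x/2)\Om$,
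\[
\rho^2g(x)=\|\Gamma(x)\|^2+\|\Gamma(-x)\|^2+O(|x|^{2-\e}).
\]
Let $b=b(0)=\Gamma(0)$, $b_M=b_M(0)$ and $\varphi(x)=(\Gamma(x),b_M)$. Then $\varphi(0)=P+O(M^{-1})$, and
\begin{equation}\label{eq:Gam}
\begin{split}
\|\Gamma(x)\|^2-P&=2\re(\Gamma(x)-b,b)+\|\Gamma(x)-b\|^2\\
&=2\re\big(\varphi(x)-\varphi(0)\big)+O\big(M^{-1}|x|^{1-\e}+|x|^{2-\e}\big).
\end{split}
\end{equation}
In the variables $z\pm x/2$ we have $h=-2\Delta_x-\frac12\Delta_z+\alpha w(x)$. Apply \eqref{eq:two} to $\Om$, take the scalar product with $b_M(z)$, and average over $z$. For $|x|<1$, by \eqref{eq:b2} and \eqref{eq:pair},
\[
(-2\Delta+\alpha w)\varphi=-\Big(\Gamma(x),\big(-\tfrac12\Delta_z+\CL+\alpha W(\tfrac x2)+\alpha W(-\tfrac x2)\big)b_M\Big)=O(M^{3/2+\e}).
\]
Put $v(x)=\varphi(x)-\varphi(0)(1+\alpha|x|/4)$. Then $v=O(1)$, $v(0)=0$, and
\[
2\Delta v=\alpha\big(w\varphi-\varphi(0)|x|^{-1}\big)+O(M^{3/2+\e})=O\big(|x|^{-\e}+M^{3/2+\e}\big).
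\]
By interior $L^s$-estimates with large $s$, the norm of $v$ in $C^{1,1-\e}(B(0,1/2))$ is $O(M^{3/2+\e})$. Therefore $v(x)+v(-x)=O(M^{3/2+\e}|x|^{2-\e})$. Adding \eqref{eq:Gam} for $x$ and $-x$, we obtain
\[
\rho^2g(x)=2P\Big(1+\frac\alpha2|x|\Big)+O\big(M^{-1}|x|^{1-\e}+M^{3/2+\e}|x|^{2-\e}\big).
\]
For $M=|x|^{-2/5}$ the error is $O(|x|^{7/5-\e})$. This proves \eqref{eq:gcusp}, and with it Theorem \ref{thm:main}.\qed

\section{Positivity of the coefficient: proof of Theorem \ref{thm:pos}}\label{sect:pos}

\subsection{Positive temperature}
The idea is that creating a pair in the Gibbs state of $N-2$ particles produces a definite contact amplitude at a bounded cost in energy.

Let $\om'=\om^{(N-2)}$, with square root $\Om'$, eigenfunctions $\Psi'_l$, eigenvalues $E'_l$ and weights $\varpi'_l$. The results of Sect.~\ref{sect:pot} and \ref{sect:reg} apply to $\om'$, with $c_0/2$ in place of $c_0$. For $S:\CH_N\to\CH_{N-2}$ put $S_{li}=(S\Psi_i,\Psi'_l)$ and
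\[
\|S\|_*^2=\sum_{l,i}\varpi'_l|S_{li}|^2=\om'(SS^*).
\]
Let $c(x,y)$ be supported in $B(0,1)^2$; it may depend on the positions of the other $N-2$ particles. Define $S[c]=\iint\overline{c(x,y)}\,a_\dn(y)a_\up(x)dxdy$. Using \eqref{eq:create} twice, we get
\begin{equation}\label{eq:Sc}
\|S[c]\|_*^2\lesssim\om'\Big((1+Y(0))^2\iint|c|^2dxdy\Big).
\end{equation}
Consider the operators
\[
\SB=\int\overline{f_k(z)}^{\,2}a_\dn(z)a_\up(z)dz,\qquad \mathsf J=S[f_k\otimes f_k]=a_\dn(f_k)a_\up(f_k).
\]
Clearly $\|\SB\Om\|\le P^{1/2}$ and $\|\mathsf J\|_*\le1$. The anticommutation relations give
\[
\SB\mathsf J^*=\int\overline{f_k(z)}^{\,2}\prod_{\sigma}\big(f_k(z)-a^*_\sigma(f_k)a_\sigma(z)\big)dz .
\]
By Lemma \ref{lem:h2}, $\|a_\sigma(f_k)\Om'\|\lesssim|k|^{-2}$ for $|k|\ge1$. Together with \eqref{eq:pair} this shows that $\om'(\SB\mathsf J^*)=\int f^4+O(|k|^{-2})$. We fix $k$, depending only on $c_0$, so that
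\begin{equation}\label{eq:lower}
\bigg|\sum_{l,i}\varpi'_l\,\SB_{li}\overline{\mathsf J_{li}}\bigg|=|\om'(\SB\mathsf J^*)|\ge\frac12\int f^4 .
\end{equation}
The expansion in $i$ is legitimate, since $\mathsf J^*\Psi'_l\in W^{2,2}$ and $\SB$ is bounded from $W^{2,2}$ to $L^2$. By \eqref{eq:two}, \eqref{eq:Sc}, \eqref{eq:W} and Theorem \ref{thm:mom}, the commutator $\mathsf J'=[H,\mathsf J]$ satisfies $\|\mathsf J'\|_*\lesssim1$.

For $0<t<1/2$ put
\[
\xi(x)=\frac{\zeta(x/t)}{8\pi}\Big(\frac1{|x|}+\frac\alpha2\log|x|\Big),\qquad c(x,y)=f_k\Big(\frac{x+y}2\Big)^2\xi(x-y).
\]
Then $\|\xi\|^2\lesssim t$. In $(-2\Delta+\alpha w)\xi$ the terms of order $|x|^{-2}$ cancel, so $(-2\Delta+\alpha w)\xi-\delta\in L^2$. Consequently,
\[
hc=f_k(x)^2\delta(x-y)+c_1(x,y),\qquad\|c_1\|_{L^2}\le C_t .
\]
Set $\mathsf C=S[c]$ and $\mathsf R=S\big[c_1+\alpha(W(x)+W(y))c\big]$. The matrix elements of $a_\dn(y)a_\up(x)$ are $W^{2,2}$-functions of $(x,y)$, so we may test \eqref{eq:two} with $c$. The result is
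\[
\SB_{li}=(E_i-E'_l)\mathsf C_{li}-\mathsf R_{li}.
\]
By \eqref{eq:Sc}, \eqref{eq:W} and Theorem \ref{thm:mom}, we have $\|\mathsf C\|_*\lesssim t^{1/2}$ and $\|\mathsf R\|_*\le C_t$.

Split the sum in \eqref{eq:lower} according to the size of $|E_i-E'_l|$. If $|E_i-E_l'|>\tau$, then
\[
|\SB_{li}\mathsf J_{li}|\le(|\mathsf C_{li}|+\tau^{-1}|\mathsf R_{li}|)\,|\mathsf J'_{li}| .
\]
If $|E_i-E_l'|\le\tau$, then Lemma \ref{lem:mu} gives
\[
\varpi'_l=\varpi_i\,e^{\beta(E_i-E'_l)}Z_N/Z_{N-2}\le e^{\beta(\tau+2\mu)}\varpi_i .
\]
By the Schwarz inequality,
\[
\frac12\int f^4\le Ct^{1/2}+C_t\tau^{-1}+e^{\beta(\tau/2+\mu)}P^{1/2}.
\]
Choose $t$ small and then $\tau$ large, both depending only on $c_0$. Since $\beta\le c_0^{-1}$, we obtain $P\ge c>0$, which proves part (1).

\subsection{Ground states at high density}
Let $n^0_{p\sigma}\in\{0,1\}$ be the occupation numbers of a ground state of the free gas that is a determinant of plane waves, and let $p_F$ be its Fermi momentum. The interaction energy of this determinant is non-positive. So the variational principle and \eqref{eq:stab} give, for $n_{p\sigma}=\|a_{p\sigma}\Om\|^2$,
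\[
\sum_{p,\sigma}\big||p|^2-p_F^2\big|\,|n_{p\sigma}-n^0_{p\sigma}|=\sum_{p,\sigma}|p|^2(n_{p\sigma}-n^0_{p\sigma})\lesssim\alpha V .
\]
Treating the modes with $||p|^2-p_F^2|\le\alpha^{1/2}$ separately, we find
\[
\frac1V\sum_{p,\sigma}|n_{p\sigma}-n^0_{p\sigma}|\lesssim t^2,\qquad\textup{where}\quad t^2=\alpha^{1/2}+L^{-1}.
\]
For $M\ge1+2p_F$ write $a^M_\sigma(0)=a'_\sigma+a''_\sigma$, where $a'_\sigma$ contains the modes with $n^0_{p\sigma}=1$. Then
\[
\|a''_\sigma\Om\|+\|(a'_\sigma)^*\Om\|\lesssim t,\qquad\{a'_\sigma,(a'_\sigma)^*\}=\rho/2+O(L^{-1}).
\]
It follows that $b_M(0)=a'_\dn a'_\up\Om+O(M^{3/2}t)$ and $\|a'_\dn a'_\up\Om\|^2=\rho^2/4+O(t)$. The bounds \eqref{eq:pair} and $\CE\lesssim1$ are uniform as $\alpha\to0$. Therefore
\[
|P^{1/2}-\rho/2|\lesssim M^{-1/2}+M^{3/2}t .
\]
Taking $M$ comparable to $t^{-1/2}$, we get $g(0)=2P/\rho^2=\frac12+O(t^{1/4})$. This proves part (2).\qed

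\end{document}
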